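\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\Q{\mathbb Q}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof that the Brjuno function has a cusp at its minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakhtawar, Carminati and Marmi proved that the Brjuno function satisfies $B_1(x)-B_1(g)\ge c|x-g|^{1/2}$ on $(0,1)$, where $g=\frac{\sqrt5-1}{2}$, and deduced that every noble number is a local minimum. They start from the theorem of Balazard and Martin that $g$ is the global minimum, and then carry out a scaling analysis near $g$. We prove the inequality directly, with $c=1/50$, from one telescoping sum and the bound $\log t\le t-1$. The Balazard--Martin theorem is not used, and follows as a consequence. We also recover, with explicit cusp estimates, the global minima of the $\alpha$-Brjuno functions for $\alpha\in(g,1)$ and for $\alpha$ near $1/2$.
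\end{abstract}

\section{Introduction}

An irrational number whose convergents $p_n/q_n$ satisfy $\sum_n q_n^{-1}\log q_{n+1}<\infty$ is called a Brjuno number. This condition arose in the theory of small divisors. After the work of Siegel \cite{Si}, Brjuno \cite{Br} and Yoccoz \cite{Yo}, the Brjuno numbers are known to be exactly the irrationals $x$ for which every holomorphic germ $e^{2\pi i x}z+O(z^2)$ is linearizable. Yoccoz expressed the condition as the finiteness of a function of $x$, the Brjuno function, which also controls the size of the Siegel disk of the quadratic polynomial \cite{Yo,BC}. Small values of this function correspond to large disks, and this motivates the study of its minima.

\subsection{Minima of $\alpha$-Brjuno functions: known results and new proofs}

Let $\alpha\in(0,1]$, let $\bar\alpha=\max(\alpha,1-\alpha)$, and write $[\,\cdot\,]$ for the integer part. Consider the map
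$$A_\alpha(x)=\left|\frac1x-\left[\frac1x+1-\alpha\right]\right|,$$
which is the Gauss map when $\alpha=1$. To an irrational $x$ we associate the numbers
$$x_0=\big|x-[x+1-\bar\alpha]\big|,\qquad x_{j+1}=A_\alpha(x_j),\qquad \beta_{-1}=1,\qquad \beta_j=x_0x_1\cdots x_j .$$
All the $x_j$ lie in $(0,\bar\alpha]$. The $\alpha$-Brjuno function (see \cite{MMY,BCM}) is the $1$-periodic function given by
$$B_\alpha(x)=\sum_{j=0}^\infty\beta_{j-1}\log\frac1{x_j}\quad(x\notin\Q),\qquad B_\alpha(x)=+\infty\quad(x\in\Q).$$

Balazard and Martin \cite{BM} proved that on $[0,1]$ the function $B_1$ has a strict global minimum at the golden number $g=\frac{\sqrt5-1}{2}$. Bakhtawar, Carminati and Marmi \cite{BCM} then showed that this minimum is a cusp. Our main purpose is to give a short proof of their theorem, to which we add an explicit constant.

\begin{thm}[\cite{BCM}]\label{main}
There is a constant $c>0$ such that
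$$B_1(x)-B_1(g)\ge c\,|x-g|^{1/2}\qquad\text{for every }x\in(0,1).$$
One may take $c=1/50$.
\end{thm}

A number $\nu\in(0,1)$ is called noble if $A_1^k(\nu)=g$ for some $k\ge0$.

\begin{cor}[\cite{BCM}]\label{noble}
Every noble number is a strict local minimum of $B_1$.
\end{cor}

The existing proof of Theorem \ref{main} has three stages. A minimizer is first obtained by compactness, using the blow-up of $B_1$ at the rationals. It is then identified with $g$ through the monotonicity of two auxiliary functions. These two stages make up the argument of \cite{BM}. Finally, in \cite{BCM}, a positive lower bound for $B_1-B_1(g)$ is transported along a sequence of intervals accumulating at $g$, by means of a two-step recursion and an infinite product of Fibonacci ratios, and a further argument treats the other side of $g$. The recent paper \cite{BCM2} on $\sigma$-Brjuno functions proceeds in the same order.

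None of these stages is needed here. Replacing $-\log$ by its tangent line at $g$ reduces the theorem to an upper bound for $\sum_j\beta_j$. That bound telescopes, because the function $|x^2+x-1|^{1/2}$, which already has the required cusp, transforms exactly under the first branch of the Gauss map.

The ingredients have the following precedents. The tangent line inequality appears in the recursion of \cite{BCM}. The series $\sum_j\beta_j=\sum_j|q_jx-p_j|$ is the error sum studied by Elsner and Stein \cite{El,ES}, and its maximum is known to be $1+g$. Lemma \ref{errorsum} is a refinement of this fact, and its affine part reflects the known identity $\sum_j a_{j+1}\beta_j=1+x$, where the $a_j$ are the partial quotients of $x\in(0,1)$ (see \cite{Ka}). Bounding a sum along an orbit by a one-step inequality is a standard device in dynamic programming and ergodic optimization (see for instance \cite{CO}). No result from these papers is assumed below.

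We also obtain short proofs of the two results of \cite{BCM} on global minima for $\alpha<1$.

\begin{thm}[\cite{BCM}]\label{golden}
If $\alpha\in(g,1]$, then $B_\alpha\ge B_1$ and $B_\alpha(g)=B_1(g)$. In particular, Theorem \ref{main} holds for $B_\alpha$ with the same constant, and $g$ is a global minimum of $B_\alpha$.
\end{thm}

Let $\gamma=\sqrt2-1$, and let $\|x\|$ be the distance from $x$ to the nearest integer. The constant $\gamma^*\approx0.59$ in the next statement is that of \cite{BCM}; its definition is recalled in Lemma \ref{sign}.

\begin{thm}[cf.\ \cite{BCM}]\label{silver}
If $\alpha\in(\gamma,\gamma^*]$, then
$$B_\alpha(x)-B_\alpha(\gamma)\ge\tfrac1{100}\,\big|\|x\|-\gamma\big|^{1/2}\qquad\text{for every }x\in\R.$$
In particular, $\gamma$ is a global minimum of $B_\alpha$.
\end{thm}

The results of \cite{BCM} on lower semicontinuity and on monotonicity in $\alpha$ are neither used nor reproved.

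The paper is organized as follows. Section \ref{prelim} contains the bound for the error sum. In Section \ref{B1} we deduce Theorem \ref{main} and Corollary \ref{noble}. Section \ref{Balpha}, which is not needed for these two results, contains the proofs of Theorems \ref{golden} and \ref{silver}.

\section{Notations and preliminary results}\label{prelim}

In this section and the next, $\alpha=1$. Put $G=1/g=1+g$ and
$$P(t)=t^2+t-1=(t-g)(t+G),\qquad w(t)=|P(t)|^{1/2}.$$
Since $x^2P(1/x-1)=-P(x)$, we have
\begin{equation}\label{scale}
w(x)=x\,w(1/x-1)\qquad(x>0).
\end{equation}

\begin{lem}\label{errorsum}
For every irrational $x\in(0,1)$,
$$E(x):=\sum_{j=0}^\infty\beta_j\le 1+x-\tfrac12w(x).$$
\end{lem}

\begin{proof}
Let $v(t)=1+t-\frac12w(t)$. Write $1/x-1=y+b$, where $y=A_1(x)\in(0,1)$ and $b\ge0$ is an integer. Then
$$0\le P(y+b)-P(y)=b(b+2y+1)\le4b^2 .$$
Hence $w(y+b)\le w(y)+2b$, that is, $v(y+b)\ge v(y)$. Together with \eqref{scale}, this gives
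$$v(x)=x+x\,v(1/x-1)\ge x+x\,v(y).$$
Applying this at $x_j$ and multiplying by $\beta_{j-1}$, we get
$$\beta_j\le\beta_{j-1}v(x_j)-\beta_j\,v(x_{j+1}).$$
The right-hand side telescopes, and $v>0$ on $(0,1)$ because $w\le1$ there. So every partial sum of $E(x)$ is at most $v(x)$.
\end{proof}

\section{Global and local minima of $B_1$}\label{B1}

\subsection{Proof of Theorem \ref{main}}

We may assume that $x$ is irrational. Let $\kappa=g-\log(1+g)>0$. The inequality $\log t\le t-1$ at $t=Gx_j$ reads
$$\log\frac1{x_j}\ge1+\log G-Gx_j .$$
Multiply by $\beta_{j-1}$ and sum over $j\ge0$. Since $E(x)$ is finite, we obtain
$$B_1(x)\ge(1+\log G)\big(1+E(x)\big)-G\,E(x)=1+\log G-\kappa E(x).$$
For $x=g$ all the $x_j$ are equal to $g$, so equality holds, and $E(g)=g/(1-g)=1+g$. Subtracting and using Lemma \ref{errorsum},
$$B_1(x)-B_1(g)\ge\kappa\big(1+g-E(x)\big)\ge\kappa\Big(\tfrac12w(x)-(x-g)\Big).$$
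Finally, $x-g\le(1-g)w(x)$. This is trivial for $x\le g$, while on $(g,1]$ the ratio $\frac{x-g}{w(x)}=\big(\frac{x-g}{x+G}\big)^{1/2}$ is increasing and equals $1-g$ at $x=1$. Therefore
$$B_1(x)-B_1(g)\ge\kappa\big(g-\tfrac12\big)w(x)\ge\kappa\big(g-\tfrac12\big)\sqrt G\;|x-g|^{1/2}.$$
The constant is larger than $0.136\cdot0.118\cdot1.27>1/50$. \qed

\subsection{Proof of Corollary \ref{noble}}

We transfer the cusp from $g$ to $\nu$, as is done in \cite{BCM}. Let $A_1^k(\nu)=g$. For $x$ near $\nu$, the numbers $x_0,\dots,x_k$ are positive and are nonconstant M\"obius functions of $x$. Hence $\beta_{k-1}|x_k-g|^{1/2}\ge c_1|x-\nu|^{1/2}$ near $\nu$, for some $c_1>0$. Moreover, the function
$$F(x)=\sum_{j<k}\beta_{j-1}\log\frac1{x_j}+\beta_{k-1}B_1(g)$$
is smooth near $\nu$, and $F(\nu)=B_1(\nu)$. By Theorem \ref{main}, there is a constant $C$ such that, near $\nu$,
$$B_1(x)=F(x)+\beta_{k-1}\big(B_1(x_k)-B_1(g)\big)\ge B_1(\nu)-C|x-\nu|+c\,c_1|x-\nu|^{1/2}.$$
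The right-hand side exceeds $B_1(\nu)$ when $|x-\nu|$ is small and nonzero. \qed

\section{Minima of $B_\alpha$ for $\alpha<1$}\label{Balpha}

To pass from one value of $\alpha$ to another, we follow an orbit one or two steps at a time. The underlying two-step identities are the matching relations used in \cite[Section 5]{BCM}, and the function $h$ below is taken from there.

\subsection{Proof of Theorem \ref{golden}}

For $\alpha>g$ the point $g$ is fixed by $A_\alpha$, so $B_\alpha(g)=B_1(g)$. Since $\bar\alpha=\alpha$, the definition of $B_\alpha$ gives, for irrational $t\in(0,1)$,
$$B_\alpha(t)=\log\frac1r+rB_\alpha\Big(\frac1r\Big),\qquad\text{where } r=\begin{cases}t&\text{if }t<\alpha,\\ 1-t&\text{if }t\ge\alpha.\end{cases}$$
Let $x$ be irrational, let $(x_j)$ be the orbit of its fractional part under the \emph{Gauss} map, and take $t=x_j$. If $x_j<\alpha$, periodicity gives
$$B_\alpha(x_j)=\log\frac1{x_j}+x_jB_\alpha(x_{j+1}).$$
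If $x_j\ge\alpha$, then $1/x_j=1+x_{j+1}$, so $r=x_jx_{j+1}$ and $1/r=1+1/x_{j+1}$. As $x_j<1$, we get
$$B_\alpha(x_j)\ge\log\frac1{x_j}+x_j\log\frac1{x_{j+1}}+x_jx_{j+1}B_\alpha(x_{j+2}).$$
Iterating these two relations from $j=0$ and using $B_\alpha\ge0$, we see that $B_\alpha(x)$ dominates arbitrarily long partial sums of $B_1(x)$. Thus $B_\alpha(x)\ge B_1(x)$. \qed

\subsection{Proof of Theorem \ref{silver}}

The first lemma repeats the proof of Theorem \ref{main} with $\gamma$ in place of $g$.

\begin{lem}\label{U}
There is a bounded, even, $1$-periodic function $U$ such that
\begin{itemize}
\item[\rm(i)] $U(x)\le\log(1/x)+x\,U(1/x)$ for $0<x\le1/2$;
\item[\rm(ii)] $U(x)\ge\dfrac{\log(1/\gamma)}{1-\gamma}+\dfrac1{100}|x-\gamma|^{1/2}$ for $0\le x\le 1/2$.
\end{itemize}
\end{lem}

\begin{proof}
Put
$$Q(t)=(t+1)^2-2=(t-\gamma)(t+1/\gamma),\qquad W(t)=|Q(t)|^{1/2},\qquad V(t)=\frac{1+t}2-\frac{W(t)}{10}.$$
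We claim that $V(t)\ge V(y)$ whenever $t\ge0$ and $y=\|t\|$. For $t\le1/2$ there is nothing to prove. Otherwise $t>y$ and $s:=t+y+2\ge3$, so
$$W(t)^2-W(y)^2\le Q(t)-Q(y)=(t-y)s,\qquad \big(W(t)+W(y)\big)^2\ge Q(t)+Q(y)\ge\frac{s^2}2-4\ge\frac{s^2}{18}.$$
Thus $W(t)-W(y)\le\sqrt{18}\,(t-y)\le5(t-y)$, which is the claim. Since $x^2Q(1/x-2)=-Q(x)$, it follows that
$$V(x)=x+xV(1/x-2)\ge x+xV(\|1/x\|)\qquad(0<x\le1/2).$$

Now let $L=\log(1/\gamma)$ and $\lambda=1/\gamma-1-L>0$, and define $U(x)=1+L-\lambda V(\|x\|)$. For $0<x\le1/2$ we obtain
$$U(x)-x\,U(1/x)\le(1+L)(1-x)-\lambda x=1+L-\frac x\gamma\le\log\frac1x,$$
which is (i). As $1/\gamma=2+\gamma$, both inequalities are equalities at $x=\gamma$, and so $U(\gamma)=L/(1-\gamma)$.

On $(\gamma,1/2]$ the ratio $(x-\gamma)/W(x)$ is increasing, and it equals $1-2\gamma$ at $x=1/2$. Hence, for $0\le x\le1/2$,
$$U(x)-U(\gamma)=\lambda\Big(\frac{W(x)}{10}-\frac{x-\gamma}2\Big)\ge\lambda\big(\gamma-\tfrac25\big)W(x)\ge\lambda\big(\gamma-\tfrac25\big)\gamma^{-1/2}\,|x-\gamma|^{1/2}.$$
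The constant is larger than $0.53\cdot0.014\cdot1.55>1/100$, which proves (ii).
\end{proof}

For $1/2<y<1$, let
$$h(y)=\Big(\log\frac1y+y\log\frac y{2y-1}\Big)-\Big(\log\frac1{1-y}+(1-y)\log\frac{1-y}{2y-1}\Big).$$

\begin{lem}\label{sign}
The function $h$ has exactly one zero $\gamma^*$ in $(1/2,1)$. Moreover $1-\gamma<\gamma^*<3/5$, and $h\ge0$ on $(1/2,\gamma^*]$.
\end{lem}

\begin{proof}
We have $h(y)=(y-1)\log y+y\log(1-y)-(2y-1)\log(2y-1)$. So $h(y)\to0$ as $y\to1/2$, and
$$h''(y)=\frac1y+\frac1{y^2}-\frac1{1-y}-\frac1{(1-y)^2}-\frac4{2y-1}<0 .$$
By strict concavity it is enough to check two signs. Using $1-\gamma=\sqrt2\,\gamma$ and $1-2\gamma=\gamma^2$, we find
$$h(1-\gamma)=\gamma\Big(\gamma\log\frac1\gamma-\log\sqrt2\Big)>\gamma\,(0.36-0.35)>0,$$
while $h(3/5)=\frac15\log\frac89<0$.
\end{proof}

We can now prove the theorem. Let $\alpha\in(\gamma,\gamma^*]$, so that $\bar\alpha\le\gamma^*<3/5$. Let $x$ be irrational, and let $x_j$, $\beta_j$ be the sequences defined by $A_\alpha$. Since $U$ is even and $1$-periodic, $U(x_0)=U(x)$ and $U(x_{j+1})=U(1/x_j)$. If $x_j<1/2$, Lemma \ref{U}(i) gives
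\begin{equation}\label{one}
U(x_j)\le\log\frac1{x_j}+x_jU(x_{j+1}).
\end{equation}
Otherwise $y:=x_j\in(1/2,\gamma^*]$. Then $1/y-2\in(-1/3,0)\subset[\alpha-1,\alpha)$, so $x_{j+1}=(2y-1)/y$. The number $z=(2y-1)/(1-y)$ lies in $(0,1/2)$ and satisfies
$$\frac1{1-y}=2+z,\qquad\frac1z=\frac1{x_{j+1}}-1 .$$
We apply Lemma \ref{U}(i) at $1-y$ and at $z$, and then use $h(y)\ge0$:
\begin{align}
U(x_j)=U(1-y)&\le\log\frac1{1-y}+(1-y)\log\frac1z+(2y-1)\,U(x_{j+2})\notag\\
&\le\log\frac1{x_j}+x_j\log\frac1{x_{j+1}}+x_jx_{j+1}U(x_{j+2}).\label{two}
\end{align}
Iterating \eqref{one} and \eqref{two} from $j=0$, we find arbitrarily large $n$ with
$$U(x)\le\sum_{j<n}\beta_{j-1}\log\frac1{x_j}+\beta_{n-1}U(x_n).$$
As $U$ is bounded and $\beta_{n-1}\le(3/5)^n$, it follows that $B_\alpha(x)\ge U(x)=U(\|x\|)$. Finally, $\gamma$ is fixed by $A_\alpha$ because $\alpha>\gamma$, so $B_\alpha(\gamma)=\log(1/\gamma)/(1-\gamma)$. The theorem now follows from Lemma \ref{U}(ii). \qed

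\end{document}
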